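\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[A short proof of global regularity for half-wave maps]{A short proof of small data global regularity for half-wave maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{35L05, 35B40}
\keywords{half-wave maps, Coulomb frame, Strichartz estimates}

\begin{abstract}
We give a short proof of the Krieger--Sire theorem on half-wave maps into $S^2$ with small critical data, working directly with the first order equation. The same argument covers all dimensions $n\geq 4$ and data small in $\dot H^{n/2}$.
\end{abstract}

\maketitle

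\section{The problem}

Fix $p\in S^2\subset\R^3$, and write $D=(-\triangle)^{\frac12}$ and $H^\infty=\bigcap_m H^m(\R^n)$. By a \emph{smooth half-wave map} on a time interval $I$ we mean a map $u:I\times\R^n\to S^2$, with $u-p\in C^\infty(I;H^m)$ for every $m$, which solves
\begin{equation}\label{eq:hwm}
\partial_t u=u\times Du.
\end{equation}
Here $Du=D(u-p)$, and homogeneous norms of $u$ are likewise those of $u-p$. The equation is a continuum limit of Calogero--Moser spin systems, see \cite{LS}. It is invariant under $u\mapsto u(\lambda t,\lambda x)$, so the spaces $\dot B^{n/2}_{2,1}\subset \dot H^{n/2}$ are critical.

Krieger and Sire \cite{KS} proved global regularity for $n\geq5$ and data small in $\dot B^{n/2}_{2,1}$. Kiesenhofer and Krieger \cite{KK} extended this to $n=4$. Data small in $\dot H^{n/2}$ were treated by Liu \cite{Liu} for $n\geq 5$ and by Reyes Farina and Schikorra \cite{RS} for $n\geq4$. For $n=3$ there is a result of Marsden \cite{Mar} under additional angular and weighted hypotheses. All these proofs differentiate \eqref{eq:hwm} in time, which produces the wave maps equation with extra nonlocal terms. The wave maps term is then handled by $X^{s,b}$ spaces or by a matrix-valued gauge transformation, and the nonlocal terms by a separate multilinear analysis.

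The purpose of this note is to give a proof that avoids the second order equation. We show that each Littlewood--Paley piece of $u$, read in a suitable tangent frame, solves a scalar equation of the form
\[
(\partial_t-iD)\psi_k=\text{cubic terms}.
\]
The right-hand side is estimated at fixed time, using one splitting of $u$ into low and high frequencies. A single non-endpoint Strichartz estimate then gives the following.

\begin{thm}\label{thm:Main}
Let $n\geq4$. There is $\epsilon=\epsilon(n)>0$ such that every $u_0:\R^n\to S^2$ with $u_0-p\in H^\infty$ and
\[
\|u_0\|_{\dot H^{n/2}}<\epsilon
\]
is the initial value of a unique smooth half-wave map $u$ on $\R$. Moreover, $\sup_t\|u(t)\|_{\dot H^{n/2}}\lesssim\|u_0\|_{\dot H^{n/2}}$.
\end{thm}

This contains \cite[Theorem 1.1]{KS}. Indeed, a smooth $u_0$ equal to $p$ outside a compact set has $u_0-p\in H^\infty$, and $\|u_0\|_{\dot H^{n/2}}\lesssim\|u_0\|_{\dot B^{n/2}_{2,1}}$. The second datum $u_t(0)=u_0\times Du_0$ is attained because of \eqref{eq:hwm}. Theorem~\ref{thm:Main} is essentially \cite[Corollary 1.2]{RS}, so our contribution is the proof. It uses no earlier result on wave maps or half-wave maps, only textbook facts from Fourier analysis.

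\begin{rem}
Several ingredients are borrowed. The Coulomb frame, with its quadratic connection, is used as for wave maps in \cite{SS,NSU} and for Schr\"odinger maps in \cite{BIK}. Dughayshim and Schikorra \cite{DS} recently applied it to the analogue of \eqref{eq:hwm} with $(-\triangle)^s$, $\frac12<s<1$. In these works the unknowns are the frame components of the derivatives of $u$. We instead localise in frequency first and apply the frame afterwards, in the spirit of Tao \cite{Tao}. As a result only first derivatives of the frame have to be estimated. The idea of exposing cubic structure through the triple product formula and the frequency localised constraint \eqref{eq:normal} comes from \cite{KS,KK}.
\end{rem}

\section{Passage to a scalar half-wave equation}

From now on $n\geq 4$. Let $u$ be a smooth half-wave map on $I$. Greek indices run from $0$ to $n$, with $\partial_0=\partial_t$, and $\nabla$ is the spatial gradient. The dot product is extended bilinearly to $\mathbb{C}^3$. Set
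\begin{equation}\label{eq:A}
F_{\mu\nu}=u\cdot(\partial_\mu u\times\partial_\nu u),\qquad A_\mu=\sum_{j=1}^n\triangle^{-1}\partial_jF_{j\mu}.
\end{equation}
The operator $\triangle^{-1}\partial_j$ is convolution with a multiple of $x_j|x|^{-n}\in L^1+L^2$. Hence $A$ is smooth, and its derivatives may be put on $F$.

\begin{lem}\label{lem:frame}
There is a smooth $e=e_1+ie_2$ on $I\times\R^n$ such that $(e_1,e_2,u)$ is a positively oriented orthonormal basis of $\R^3$ at each point, and
\begin{equation}\label{eq:de}
\partial_\mu e=iA_\mu e-(e\cdot\partial_\mu u)u.
\end{equation}
\end{lem}

\begin{proof}
Since $I\times\R^n$ is contractible, there is some smooth positively oriented orthonormal frame $(\tilde e_1,\tilde e_2,u)$. By orthonormality, $\tilde e=\tilde e_1+i\tilde e_2$ satisfies \eqref{eq:de} with $\tilde A_\mu=\tilde e_1\cdot\partial_\mu\tilde e_2$ in place of $A_\mu$. Therefore
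\[
\partial_\mu\tilde A_\nu-\partial_\nu\tilde A_\mu=\partial_\mu\tilde e_1\cdot\partial_\nu\tilde e_2-\partial_\nu\tilde e_1\cdot\partial_\mu\tilde e_2=F_{\mu\nu}.
\]
In particular $\partial_\mu F_{j\nu}-\partial_\nu F_{j\mu}=\partial_jF_{\mu\nu}$, so \eqref{eq:A} gives $\partial_\mu A_\nu-\partial_\nu A_\mu=F_{\mu\nu}$ as well. Thus $A_\mu-\tilde A_\mu=\partial_\mu\theta$ for a smooth real function $\theta$, and we take $e=\exp(i\theta)\tilde e$.
\end{proof}

For $V\in\R^3$ we have
\begin{equation}\label{eq:algebra}
e\cdot(u\times V)=i\,e\cdot V,\qquad |e\cdot V|=|u\times V|,\qquad |V|\leq|e\cdot V|+|u\cdot V|.
\end{equation}

Let $P_{\leq k}$, $k\in\Z$, have symbol $\chi(2^{-k}\xi)$, where $\chi$ is real, smooth and radial, equal to $1$ for $|\xi|\leq1$ and to $0$ for $|\xi|\geq2$. Put $P_k=P_{\leq k}-P_{\leq k-1}$ and $\tilde P_k=P_{k-1}+P_k+P_{k+1}$, so that $\tilde P_kP_k=P_k$. Our unknowns are the complex scalars
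\[
\psi_k=\tilde P_k(e\cdot P_ku).
\]
By \eqref{eq:hwm},
\[
\partial_tP_ku=u\times DP_ku+R_k,\qquad R_k:=P_k(u\times Du)-u\times P_kDu.
\]
The first identity in \eqref{eq:algebra} now gives
\begin{equation}\label{eq:psi}
(\partial_t-iD)\psi_k=\tilde P_k(\partial_te\cdot P_ku)+i\tilde P_k\big(e\cdot DP_ku-D(e\cdot P_ku)\big)+\tilde P_k(e\cdot R_k).
\end{equation}

\section{Technical preliminaries}

Implicit constants depend only on $n$ unless otherwise indicated. We write $\|\cdot\|_r$ for the norm of $L^r(\R^n)$, $f^h=f(\cdot+h)$ and $\langle h\rangle=1+|h|$, and we set
\[
\|f\|_{s,r}=\Big(\sum_{k\in\Z}2^{2sk}\|P_kf\|_r^2\Big)^{\frac12},\qquad \sigma=\frac12+\frac n7.
\]
We use $\|\cdot\|_{s,2}$ as the norm of $\dot H^s$. The exponent $7$ is chosen because $\frac{2(n-1)}{n-3}<7<2n$ for all $n\geq4$. Bernstein's inequality $\|P_kf\|_q\lesssim2^{k(\frac nr-\frac nq)}\|P_kf\|_r$, $r\leq q$, will be used freely.

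If $\psi$ has spatial Fourier support in $2^{k-2}\leq|\xi|\leq2^{k+2}$, the classical Strichartz estimate (see e.g.\ \cite{KT}) reads, on any interval $[0,T]$,
\begin{equation}\label{eq:strichartz}
\|\psi\|_{L^\infty_tL^2_x}+2^{(\sigma-\frac n2)k}\|\psi\|_{L^2_tL^7_x}\lesssim\|\psi(0)\|_2+\|(\partial_t-iD)\psi\|_{L^1_tL^2_x}.
\end{equation}
This is an elementary case. At unit frequency $\exp(itD)$ maps $L^1\to L^\infty$ with norm $O(\langle t\rangle^{-(n-1)/2})$, hence $L^{7/6}\to L^7$ with norm $O(\langle t\rangle^{-5(n-1)/14})$. The latter is integrable in $t$, so \eqref{eq:strichartz} follows from $TT^*$, Young's inequality, Duhamel's formula and scaling.

For a Schwartz function $\kappa$ and bounded $a$, Minkowski's inequality gives
\begin{equation}\label{eq:comm}
\|\kappa*(a\cdot f)-a\cdot(\kappa*f)\|_r\leq\int|\kappa(h)|\,\|(a^h-a)\cdot f\|_r\,dh,\qquad 1\leq r\leq\infty.
\end{equation}

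Now let $f:\R^n\to\R^3$ be a constant plus an $H^\infty$ function. Recall that $Df(x)=c_n\,\mathrm{p.v.}\!\int(f(x)-f(y))|x-y|^{-n-1}dy$ with $c_n>0$, see \cite[Section 3]{DPV}. Define
\[
Gf(x)=\Big(\frac{c_n}2\int\frac{|f(x)-f(y)|^2}{|x-y|^{n+1}}\,dy\Big)^{\frac12}.
\]
For each $x$ this is a seminorm in $f$. Expanding the square, and using Plancherel's theorem, we get
\begin{equation}\label{eq:G}
(Gf)^2=f\cdot Df-\tfrac12D|f|^2,\qquad \|Gf\|_2=\|D^{\frac12}f\|_2.
\end{equation}
In particular $u\cdot Du=(Gu)^2$, an identity familiar from half-harmonic maps \cite{MS}.

\begin{lem}\label{lem:embedding}
For $f$ as above and all $x\in\R^n$,
\[
Gf(x)^2\lesssim\int\frac{|\nabla f(y)|^2+|Df(y)|^2}{|x-y|^{n-1}}\,dy\lesssim\|f\|_{\sigma,7}^2.
\]
\end{lem}

\begin{proof}
The first bound is Hardy's inequality $\int_0^\infty|g(\rho)-g(0)|^2\rho^{-2}d\rho\leq4\int_0^\infty|g'|^2d\rho$, applied on each ray from $x$.

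For the second, let $g$ be $\nabla f$ or $Df$. Put $b_k=2^{\sigma k}\|P_kf\|_7$ and $\Omega_m=\{y:2^{-m}\leq|x-y|<2^{1-m}\}$. For $r\geq7$, the inequalities of H\"older and Bernstein give
\[
2^{m\frac{n-1}2}\|P_kg\|_{L^2(\Omega_m)}\lesssim2^{m(\frac nr-\frac12)}\|P_kg\|_r\lesssim2^{(m-k)(\frac nr-\frac12)}b_k.
\]
Take $r=\infty$ if $k\leq m$ and $r=7$ if $k>m$. The right side is then at most $2^{-|m-k|/14}b_k$. Now sum over $k$ and take the $\ell^2$ norm in $m$.
\end{proof}

\section{Multilinear estimates}

The following proposition says that the right side of \eqref{eq:psi} is cubic, and that $P_ku$ can be recovered from $\psi_k$.

\begin{prop}\label{prop:multilinear}
Let $u$ be a smooth half-wave map. At any fixed time, put $\beta=\|u\|_{\sigma,7}$ and $\delta=\|u\|_{\dot H^{n/2}}$. Then
\begin{equation}\label{eq:cubic}
\|(\partial_t-iD)\psi_k\|_2\lesssim\beta^2\sum_{j\geq k-3}2^{j-k}\|P_ju\|_2.
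\end{equation}
If $\delta\leq1$ and $r\in\{2,7\}$, then also
\begin{equation}\label{eq:recover}
\|P_ku\|_r\lesssim\|\psi_k\|_r+\delta^{\frac12}\sum_{j\geq k-3}2^{\frac{j-k}2}\|P_ju\|_r.
\end{equation}
\end{prop}

\begin{proof}
Replacing $(u,e)$ by $(u,e)(2^{-k}t,2^{-k}x)$ preserves \eqref{eq:hwm}, \eqref{eq:de} and $\delta$, and multiplies $\beta^2$ by $2^{-k}$. So we may take $k=0$. Let $\phi$ be the convolution kernel of $P_0$, and write
\[
\ell=P_{\leq-4}u,\qquad w=u-\ell=\sum_{j\geq-3}P_ju,\qquad v=P_0u=P_0w.
\]
The Fourier support of $\ell$ lies in $|\xi|\leq\frac18$, while $\hat\phi$ vanishes for $|\xi|\leq\frac12$. Hence $P_0$ annihilates $|\ell|^2=1-2u\cdot w+|w|^2$, which means that
\begin{equation}\label{eq:normal}
u\cdot v=\tfrac12P_0|w|^2-\big(P_0(u\cdot w)-u\cdot P_0w\big).
\end{equation}

\medskip
\emph{Proof of \eqref{eq:cubic}.} It suffices to bound the three terms on the right of \eqref{eq:psi} in $L^2$ by a multiple of $\beta^2\|w\|_{H^1}$. Since $\|P_ju\|_\infty\lesssim2^{-j/2}\beta$, we have
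\begin{equation}\label{eq:sup1}
\|w\|_\infty+\|\nabla\ell\|_\infty+\|D\ell\|_\infty\lesssim\beta,\quad\text{and so}\quad\|u^h-u\|_\infty\lesssim\langle h\rangle\beta.
\end{equation}
Since $|F_{\mu\nu}|\lesssim|\nabla u|^2+|Du|^2$ by \eqref{eq:hwm}, Lemma~\ref{lem:embedding} gives
\begin{equation}\label{eq:sup2}
\|A\|_\infty\lesssim\beta^2,\qquad\|Gu\|_\infty+\|G\ell\|_\infty\lesssim\beta.
\end{equation}

\medskip
\emph{(1): The first two terms.} Write $u^h\cdot v=(u^h-u)\cdot v+u\cdot v$. Then \eqref{eq:normal}, \eqref{eq:comm} and \eqref{eq:sup1} yield
\[
\|u^h\cdot v\|_r\lesssim\langle h\rangle\beta\|w\|_r,\qquad r=2,\infty.
\]
Moreover $|\partial_\mu u|\lesssim\beta+|\nabla w|+|Dw|$ pointwise. Inserting these bounds in \eqref{eq:de}, we find
\begin{equation}\label{eq:dev}
\begin{split}
\|(\partial_\mu e)^h\cdot v\|_2&\lesssim\|A\|_\infty\|v\|_2+\beta\|u^h\cdot v\|_2+\|\nabla w\|_2\|u^h\cdot v\|_\infty\\
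&\lesssim\langle h\rangle\beta^2\|w\|_{H^1}.
\end{split}
\end{equation}
The case $\mu=0$, $h=0$ is the required bound for the first term.

In the second term, both occurrences of $D$ may be replaced by convolution with a Schwartz function $\kappa$ whose symbol equals $|\xi|$ on $\frac14\leq|\xi|\leq4$. This is because one of them acts on $v$ and the other is composed with $\tilde P_0$. By \eqref{eq:comm} and \eqref{eq:dev}, the $L^2$ norm of this term is at most a constant times
\[
\int|\kappa(h)|\,\|(e^h-e)\cdot v\|_2\,dh\leq\int|\kappa(h)||h|\int_0^1\|(\nabla e)^{\tau h}\cdot v\|_2\,d\tau\,dh\lesssim\beta^2\|w\|_{H^1}.
\]

\medskip
\emph{(2): The third term.} By \eqref{eq:algebra} it suffices to estimate $u\times R_0$. Fix $x$ and let $U(y)=u(y)-u(x)$, so that
\[
R_0(x)=\int\phi(x-y)\,U(y)\times Du(y)\,dy.
\]
Since $|u|=1$, we have $u(x)\cdot U=-\frac12|U|^2$ and $u(x)\cdot Du=(Gu)^2-U\cdot Du$. The formula $a\times(b\times c)=(a\cdot c)b-(a\cdot b)c$ therefore gives
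\begin{equation}\label{eq:key}
(u\times R_0)(x)=\int\phi(x-y)\Big[(Gu)^2U-(U\cdot Du)U+\tfrac12|U|^2Du\Big](y)\,dy.
\end{equation}
In the bracket, replace $(U,Du,Gu)$ by $(\ell-u(x),D\ell,G\ell)$. By \eqref{eq:G}, the result is a bounded function of $y$ with Fourier support in $|\xi|\leq\frac38$, so its integral against $\phi(x-y)$ is zero.

It remains to bound the error made by this replacement. Each term in the bracket is a product of three factors. Both before and after the replacement, every factor is $O(\langle x-y\rangle\beta)$ by \eqref{eq:sup1} and \eqref{eq:sup2}. The factors $U$, $Du$ and $Gu$ change by at most $|w|$, $|Dw|$ and $Gw$, respectively. Consequently
\[
|(u\times R_0)(x)|\lesssim\beta^2\int|\phi(x-y)|\langle x-y\rangle^2\big(|w|+|Dw|+Gw\big)(y)\,dy.
\]
Young's inequality and \eqref{eq:G} give $\|u\times R_0\|_2\lesssim\beta^2\|w\|_{H^1}$, and \eqref{eq:cubic} follows.

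\medskip
\emph{Proof of \eqref{eq:recover}.} The Sobolev and Hardy--Littlewood--Sobolev inequalities give
\[
\|w\|_n+\|\nabla u\|_n\lesssim\delta,\qquad\|A_j\|_n\lesssim\big\||\nabla u|^2\big\|_{n/2}\lesssim\delta^2\quad(1\leq j\leq n).
\]
Thus $\|\nabla e\|_n\lesssim\delta$ by \eqref{eq:de}. Let $a$ be any of $e^h-e$, $u^h-u$ and $w$. Then $\|a\|_n\lesssim\langle h\rangle\delta$ and $\|a\|_\infty\lesssim1$, so $\|a\|_{2n}\lesssim\langle h\rangle\delta^{\frac12}$. As $r<2n$, the inequalities of H\"older and Bernstein show that
\begin{equation}\label{eq:small}
\|a\cdot P_ju\|_r\lesssim\langle h\rangle\delta^{\frac12}2^{\frac j2}\|P_ju\|_r.
\end{equation}
Now $|v|\leq|e\cdot v|+|u\cdot v|$, where $u\cdot v$ is given by \eqref{eq:normal} and
\[
e\cdot v=\psi_0-\big(\tilde P_0(e\cdot v)-e\cdot\tilde P_0v\big).
\]
By \eqref{eq:comm} and \eqref{eq:small}, the two commutators and $P_0|w|^2$ all have $L^r$ norm $\lesssim\delta^{\frac12}\sum_{j\geq-3}2^{\frac j2}\|P_ju\|_r$. This is \eqref{eq:recover}.
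\end{proof}

\section{The approximation scheme}

Local existence is known, cf.\ \cite{PG} and \cite[Section 6]{RS}. We include the usual energy argument to keep the proof self-contained.

\begin{prop}\label{prop:local}
Let $u_0:\R^n\to S^2$ with $u_0-p\in H^\infty$. There is a unique smooth half-wave map on $[-T,T]$ with $u(0)=u_0$, where $T>0$ depends only on an upper bound for $\|u_0-p\|_{H^n}$. The norm $\|u(t)-p\|_2$ is conserved.
\end{prop}

\begin{proof}
Since $D$ is symmetric and the cross product is antisymmetric,
\begin{equation}\label{eq:skew}
2\big|\langle g,(p+f)\times Dg\rangle_{L^2}\big|=\big|\langle g,f\times Dg-D(f\times g)\rangle_{L^2}\big|\lesssim\|f\|_{H^n}\|g\|_2^2.
\end{equation}
The last step follows on the Fourier side from $\big||\xi|-|\eta|\big|\leq|\xi-\eta|$ and $\||\xi|\hat f\|_1\lesssim\|f\|_{H^n}$. We also use Moser's inequality \cite[Lemma 3.4]{MB}: for $|\alpha|\leq m$,
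\[
\|\partial^\alpha(ab)-a\,\partial^\alpha b\|_2\lesssim_m\|\nabla a\|_\infty\|b\|_{H^{m-1}}+\|a\|_{H^m}\|b\|_\infty.
\]

Let $J_N$ be the sharp Fourier cutoff to $|\xi|\leq N$. Let $f_N$ solve the ordinary differential equation in $J_NL^2$
\[
\partial_tf_N=J_N\big((p+f_N)\times Df_N\big),\qquad f_N(0)=J_N(u_0-p).
\]
Moser's inequality and \eqref{eq:skew} with $g=\partial^\alpha f_N$ give
\[
\Big|\frac d{dt}\|f_N\|_{H^m}^2\Big|\lesssim_m\|f_N\|_{H^n}\|f_N\|_{H^m}^2,\qquad m\geq n.
\]
The case $m=n$ gives existence and an $H^n$ bound, uniformly in $N$, on an interval $[-T,T]$ as in the statement. Gronwall's inequality then gives uniform bounds in every $H^m$ on the same interval.

For $N'\geq N$, the difference $g=f_N-f_{N'}$ satisfies $\|g(0)\|_2=O(N^{-1})$ and
\[
\partial_tg=(p+f_N)\times Dg+g\times Df_{N'}+O_{L^2}(N^{-1}),
\]
with constants depending on $u_0$. Pairing with $g$ and using \eqref{eq:skew}, we obtain $\|g\|_{L^\infty_tL^2_x}=O(N^{-1})$. By interpolation, $f_N$ converges to some $f$ in every $C([-T,T];H^m)$. Then $u=p+f$ solves \eqref{eq:hwm}, and so it is also smooth in time. We have $|u|=1$ because $u\cdot\partial_tu=0$. The same difference estimate proves uniqueness. Finally, $\frac d{dt}\|f\|_2^2=2\langle f,p\times Df\rangle_{L^2}=0$.
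\end{proof}

\section{Proof of Theorem~\ref{thm:Main}}

Since $-u(-t,x)$ solves \eqref{eq:hwm} whenever $u$ does, we need only consider $t\geq0$. Let $u$ be the maximal smooth solution, defined on $[0,T_*)$. By Proposition~\ref{prop:local}, $T_*=\infty$ provided $\|u(t)\|_{\dot H^n}$ stays bounded. For $T<T_*$ and $s\in\{\frac n2,n\}$, put
\[
M_s=\sup_{0\leq t\leq T}\|u(t)\|_{\dot H^s},\qquad B=\Big(\int_0^T\|u(t)\|_{\sigma,7}^2\,dt\Big)^{\frac12},\qquad X(T)=M_{n/2}+B.
\]
These quantities are finite and continuous in $T$, because $\|u\|_{\sigma,7}\lesssim\|u\|_{\dot H^{(n+1)/2}}$.

Suppose that $X(T)\leq\delta_0$, where $\delta_0\leq 1$ is a small constant depending on $n$. We sum the estimates of Proposition~\ref{prop:multilinear} using Young's inequality in the form
\begin{equation}\label{eq:young}
\Big\|2^{sk}\sum_{j\geq k-3}2^{\gamma(j-k)}c_j\Big\|_{\ell^2_k}\lesssim_{s,\gamma}\|2^{sk}c_k\|_{\ell^2_k},\qquad s>\gamma.
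\end{equation}
First apply this to \eqref{eq:recover}, with $\gamma=\frac12$. For small $\delta_0$ the last term is absorbed on the left, and at each time in $[0,T]$ we get
\begin{equation}\label{eq:equiv}
\|u\|_{s,r}\lesssim\big\|2^{sk}\|\psi_k\|_r\big\|_{\ell^2_k},\qquad(s,r)\in\big\{(\tfrac n2,2),\,(n,2),\,(\sigma,7)\big\}.
\end{equation}
Next let $Y_k=\|\psi_k(0)\|_2+\|(\partial_t-iD)\psi_k\|_{L^1([0,T];L^2)}$. By \eqref{eq:cubic}, Minkowski's inequality, and \eqref{eq:young} with $\gamma=1<\frac n2$,
\[
\|2^{sk}Y_k\|_{\ell^2_k}\lesssim\|u_0\|_{\dot H^s}+\int_0^T\|u\|_{\sigma,7}^2\|u\|_{\dot H^s}\,dt\leq\|u_0\|_{\dot H^s}+B^2M_s,\qquad s\in\{\tfrac n2,n\}.
\]
On the other hand, \eqref{eq:equiv} and \eqref{eq:strichartz} give $M_s\lesssim\|2^{sk}Y_k\|_{\ell^2_k}$ and $B\lesssim\|2^{nk/2}Y_k\|_{\ell^2_k}$. Altogether, for some $C=C(n)\geq1$,
\[
X(T)\leq C\|u_0\|_{\dot H^{n/2}}+CX(T)^3,\qquad M_n\leq C\|u_0\|_{\dot H^n}+CX(T)^2M_n.
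\]
Decrease $\delta_0$ so that $C\delta_0^2\leq\frac12$. We have then shown that
\[
X(T)\leq\delta_0\quad\Longrightarrow\quad X(T)\leq2C\|u_0\|_{\dot H^{n/2}}\ \text{ and }\ M_n\leq2C\|u_0\|_{\dot H^n}.
\]
Take $\epsilon=\delta_0/(4C)$. Since $X(0)<\epsilon$ and $X$ is continuous, $X$ never reaches $\delta_0$, and both bounds hold for all $T<T_*$. The second gives $T_*=\infty$, and the first is the estimate claimed in the theorem.\qed

\begin{thebibliography}{99}

\bibitem{BIK} I. Bejenaru, A. D. Ionescu and C. E. Kenig, \emph{Global existence and uniqueness of Schr\"odinger maps in dimensions $d\geq4$}, Adv. Math. 215 (2007), 263--291.

\bibitem{DPV} E. Di Nezza, G. Palatucci and E. Valdinoci, \emph{Hitchhiker's guide to the fractional Sobolev spaces}, Bull. Sci. Math. 136 (2012), 521--573.

\bibitem{DS} A. Dughayshim and A. Schikorra, \emph{Global existence of the $s$-Schr\"odinger maps in $n\geq5$}, arXiv:2610.17668.

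\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998), 955--980.

\bibitem{KK} A. Kiesenhofer and J. Krieger, \emph{Small data global regularity for half-wave maps in $n=4$ dimensions}, arXiv:1904.12709.

\bibitem{KS} J. Krieger and Y. Sire, \emph{Small data global regularity for half-wave maps}, Anal. PDE 11 (2018), 661--682; arXiv:1610.01216.

\bibitem{LS} E. Lenzmann and A. Schikorra, \emph{On energy-critical half-wave maps into $\mathbb{S}^2$}, Invent. Math. 213 (2018), 1--82.

\bibitem{Liu} Y. Liu, \emph{Global well-posedness for half-wave maps with $S^2$ and $\mathbb{H}^2$ targets for small smooth initial data}, arXiv:2109.13657.

\bibitem{MB} A. Majda and A. Bertozzi, \emph{Vorticity and Incompressible Flow}, Cambridge University Press, 2002.

\bibitem{Mar} K. Marsden, \emph{Global solutions to the 3D half-wave maps equation with angular regularity}, arXiv:2403.14567.

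\bibitem{MS} V. Millot and Y. Sire, \emph{On a fractional Ginzburg--Landau equation and $1/2$-harmonic maps into spheres}, Arch. Ration. Mech. Anal. 215 (2015), 125--210.

\bibitem{NSU} A. Nahmod, A. Stefanov and K. Uhlenbeck, \emph{On the well-posedness of the wave map problem in high dimensions}, Comm. Anal. Geom. 11 (2003), 49--83.

\bibitem{PG} X. Pu and B. Guo, \emph{Well-posedness for the fractional Landau--Lifshitz equation without Gilbert damping}, Calc. Var. Partial Differential Equations 46 (2013), 441--460.

\bibitem{RS} S. Reyes Farina and A. Schikorra, \emph{On wave systems with antisymmetric potential in dimension $d\geq4$ and well-posedness for (half-)wave maps}, arXiv:2404.19421.

\bibitem{SS} J. Shatah and M. Struwe, \emph{The Cauchy problem for wave maps}, Int. Math. Res. Not. 2002, no. 11, 555--571.

\bibitem{Tao} T. Tao, \emph{Global regularity of wave maps I. Small critical Sobolev norm in high dimension}, Int. Math. Res. Not. 2001, no. 6, 299--328.

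\end{thebibliography}

\end{document}
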